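# Flat Chern Bands in Optical Quasicrystals of Any Rotational Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Chern numbers and particle densities can occur in the isolated bands of a continuum optical quasicrystal. For every non-crystallographic rotation order $N$, the density must lie in an explicit group $\mathcal F_N$, and we prove that this is the only restriction. Every Chern number, paired with every positive density in $\mathcal F_N$, is realised by the lowest band of a two-level atom in an $N$-fold symmetric potential with finitely many harmonics. The band can be made arbitrarily flat. This holds even though a gapped spin texture with fewer than $\varphi(N)/2+1$ internal states must have zero mean flux, as we also show. For $N=8$ we give an explicit spin-1 model which attains this minimum, and bound its bandwidth and gap at finite lattice depth. All results concern the infinite quasicrystal, and none relies on periodic approximants.

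## I. Introduction

Quasicrystals have long-range order but no unit cell, and can now be made from light for ultracold atoms [1]. Without Bloch's theorem, even the existence of an energy gap is hard to decide, since Bragg planes fill momentum space densely. Progress for scalar potentials has come from configuration-space arguments supported by numerics [2].

Topological quasicrystals have mostly been studied in tight-binding models [3,4]. Burgess and Cooper [5] introduced a continuum alternative, an eightfold version of the two-level optical flux lattice (OFL) [6]. Using a basis of 16 plane waves and numerics on periodic approximants, they found a gap with Chern number $\mathcal C=1$ at density $4(\sqrt2-1)/\lambda^2$. They also found an approximant band with width-to-gap ratio $0.089$. Their attempt to obtain flatter bands from a dark state failed because the mean flux vanished.

Much more is known for periodic OFLs. A scalar potential can bring them to Aharonov–Casher (AC) form [7,8], and dark states can hide flux in narrow tubes to produce nearly flat bands [8–10]. Ref. [10] also considers a five-beam texture, but computes spectra for periodic ones. Zero modes in an externally imposed quasiperiodic magnetic field are studied in Ref. [11]. To our knowledge, no Chern gap has been proved for an OFL with non-crystallographic symmetry.

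In this work we prove that such gaps exist, and find all of their possible Chern numbers and densities, in the class of Hamiltonians to which Ref. [5] belongs. The pair found there is one member of an infinite family, all of which can be realised with arbitrarily flat bands.

Section II defines the model and states the results, and Sec. III comments on implementation. Section IV derives the constraints imposed by symmetry. We solve the spin-1 model in Sec. V, give the two-level construction in Sec. VI, and conclude in Sec. VII.

## II. Model

### A. Optical quasicrystals

We set $\hbar=2m=1$ and consider an atom with $M$ internal states,
$$H=-\nabla^2+V(\mathbf r).\tag{1}$$
Fix $N=5$ or $N\ge7$, and let $R$ be rotation by $2\pi/N$. The wavevectors $\mathbf G_l=R^l\mathbf G_0$ have length $2\pi/\lambda$, and $E_R=(2\pi/\lambda)^2$. Their integer span $\mathcal G$ has rank $2d=\varphi(N)\geq4$, where $\varphi$ is Euler's totient function.

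Let $\mathbb E=\mathrm{Hom}(\mathcal G,\mathbb R)$ and $\Gamma=\mathrm{Hom}(\mathcal G,2\pi\mathbb Z)$. The torus $\mathbb T=\mathbb E/\Gamma$ is the *hull*. The physical plane sits in $\mathbb E$ through $\mathbf r\mapsto(\mathbf G\mapsto\mathbf G\cdot\mathbf r)$ and winds densely around $\mathbb T$. We call a function *quasiperiodic* if it is the restriction of a smooth function on $\mathbb T$.

We call $H$ an *$N$-fold quasicrystal* if $V$ is quasiperiodic and $V(R\mathbf r)=SV(\mathbf r)S^\dagger$ for a constant unitary $S$. The model of Ref. [5] is an example with $N=8$ and $M=2$.

### B. Band labels

A *band* is a bounded, non-empty part of the spectrum separated from the rest by gaps. For a lowest band, $\delta$ denotes its width and $\Delta E$ the gap above it. A band with projector $P$ has labels
$$\mathcal C=-\,\mathrm{ind}\,(PUP|_{\mathrm{Ran}P}),\qquad n=\lim_{L\to\infty}\frac{\mathrm{Tr}(1_LP)}{L^2}.$$
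Here $z=x+iy$, $U=z/|z|$, and $1_L$ restricts to a square of side $L$. The index $\mathcal C$ is the Hall conductance of the filled band, and is the usual Chern number in a crystal [12]. Both labels are additive over bands.

We write $H_n=(-i\nabla-\mathbf A_n)^2$, with $\mathbf A_n=\pi n(-y,x)$, for the Landau Hamiltonian in the field $B=2\pi n>0$. Its lowest level $\mathcal L_n$, with projector $P_n$, consists of the square-integrable functions $f(z)e^{-\pi n|z|^2/2}$ with $f$ entire. It has labels $(1,n)$.

Labels will be computed with the following lemma, proved in Appendix A.

**Lemma 1.** *Let $P$ and $Q$ be band projectors of Schrödinger operators with bounded potentials, possibly with magnetic fields. Suppose that $PJQ:\mathrm{Ran}\,Q\to\mathrm{Ran}\,P$ is invertible for some bounded matrix-valued function $J(\mathbf r)$. Then $P$ and $Q$ have the same labels.*

### C. Results

Let $\Omega_N$ be the group of $R$-invariant alternating forms on $\mathbb E$ that are integer-valued on $\Gamma$. Define
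$$\mathcal F_N=\{\omega(\hat{\mathbf x},\hat{\mathbf y}):\omega\in\Omega_N\}.$$
We will see that $\mathcal F_8=(2\mathbb Z+2\sqrt2\,\mathbb Z)/\lambda^2$.

**Theorem 1.**

*(a) Every band of an $N$-fold quasicrystal, for any $M$, has $n\in\mathcal F_N$ and $n>0$.*

*(b) Let $\mathcal C\in\mathbb Z$, $0<n\in\mathcal F_N$ and $\varepsilon>0$. There is an $N$-fold quasicrystal with $M=2$ and finitely many Fourier components whose lowest band has labels $(\mathcal C,n)$ and $\delta/\Delta E<\varepsilon$.*

*(c) For $\mathcal C\neq0$, the projector of this band can be taken within $\varepsilon$ in norm of the projector onto a vortexable space.*

Here a space is *vortexable* [13] if it has a dense subspace preserved by multiplication by $z$ (by $\bar z$ for $\mathcal C<0$). Part (a) follows quickly from known gap labelling. Parts (b) and (c) are our main result.

**Theorem 2.** *Suppose that the matrix $V(\mathbf r)$ of an $N$-fold quasicrystal has a non-degenerate level, uniformly separated from the others, with non-zero mean Berry flux. Then $M\ge\varphi(N)/2+1$.*

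**Theorem 3.** *The eightfold potential of Eq. (4) below has $M=3$, and its lowest local level has non-zero mean flux. For depth $\Lambda>110E_R$, the lowest band has labels $(1,4/\lambda^2)$, and*
$$\Delta E\ge\frac{E_R}{\pi}\Big(1-\frac{110E_R}{\Lambda}\Big),\qquad\frac{\delta}{\Delta E}\le\frac{104E_R}{\Lambda-110E_R}.$$

## III. Implementation for Cold Atoms

The potentials of Theorem 1 are finite sums of plane waves multiplying the identity and the Pauli matrices. In principle they can be assembled term by term from scalar light shifts and the Raman pairs of Ref. [5]. However, the proof takes several successive limits, and we make no claim that the number of beams is practical.

The potential of Theorem 3 is explicit and has a single large parameter, but needs tensor couplings within a spin-1 manifold. It is analytic on the hull, so truncating its Fourier series costs an exponentially small error. In both cases, a bounded perturbation smaller than $\Delta E/2$ leaves the gap open. It also preserves the labels, by Lemma 1 applied in small steps.

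## IV. Symmetry Constraints

### A. Allowed densities

**Lemma 2.** *A non-zero $\omega\in\Omega_N$ is non-degenerate and has $\omega(\hat{\mathbf x},\hat{\mathbf y})\ne0$. The group $\mathcal F_N$ is dense in $\mathbb R$.*

*Proof.* The characteristic polynomial of $R$ on $\mathbb E$ is the $N$th cyclotomic polynomial, which is irreducible over $\mathbb Q$. The kernel of $\omega$ is a rational invariant subspace, so it is zero.

The eigenvalues of $R$ are distinct, so $\mathbb E$ splits into $d$ invariant planes, one of which is the physical plane. Invariance makes these planes $\omega$-orthogonal. Hence $\omega$ is non-zero on each.

The form $\sum_l\mathbf G_l\wedge\mathbf G_{l+1}/(2\pi)^2$ is a non-zero element of $\Omega_N$. The map $\omega\mapsto\omega(\cdot,(R+R^{-1})\,\cdot)$ preserves $\Omega_N$ and multiplies $\omega(\hat{\mathbf x},\hat{\mathbf y})$ by the irrational number $2\cos(2\pi/N)$. So $\mathcal F_N$ is dense. ∎

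For $N=8$, the vectors $\mathbf G_0,\dots,\mathbf G_3$ form a basis of $\mathcal G$, with $\mathbf G_4=-\mathbf G_0$. The six forms $\mathbf G_i\wedge\mathbf G_j/(2\pi)^2$ with $i<j$ fall into two orbits, $\{01,12,23,03\}$ and $\{02,13\}$. The orbit sums take the values $2\sqrt2/\lambda^2$ and $2/\lambda^2$, which generate $\mathcal F_8$. In particular, $\mathcal F_8$ contains the density found in Ref. [5].

*Proof of Theorem 1(a).* We use gap labelling in the following form [14] (see Ref. [15] for a physical derivation). Connes' Thom isomorphism assigns to each band a $K$-theory class on $\mathbb T$. Its first Chern class is an alternating form $\omega$, integral on $\Gamma$, and with a suitable sign convention $n=\omega(\hat{\mathbf x},\hat{\mathbf y})>0$. The assignment commutes with rotations that preserve $\mathcal G$.

Rotation by $R$ changes $P$ only by conjugation with $S$, which does not change its class. Thus $\omega\in\Omega_N$. ∎

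### B. Obstruction to a mean flux

*Proof of Theorem 2.* The level remains separated on all of $\mathbb T$, because the plane is dense. Its eigenvector therefore defines a smooth map $\mathbb T\to\mathbb{CP}^{M-1}$.

Let $2\pi\omega$ be the average over $\mathbb T$ of the Berry curvature two-form. Up to sign, $\omega$ is the Chern class of the eigenvector bundle, so it is integral. It is invariant by symmetry. Averages over the plane equal averages over $\mathbb T$, so the mean flux is $2\pi\omega(\hat{\mathbf x},\hat{\mathbf y})$.

If the mean flux is non-zero, Lemma 2 gives $\omega^d\ne0$. But $\omega^M=0$, since this class is pulled back from $\mathbb{CP}^{M-1}$. Hence $M>d$. ∎

The vanishing flux met in Ref. [5] therefore cannot be cured by any choice of symmetric harmonics that keeps a two-level texture gapped. One must either add an internal state or work at zero mean flux. We now do each in turn.

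## V. Explicit Spin-1 Model

### A. Construction

In this section $N=8$, $\lambda=1$ and $B=8\pi=2E_R/\pi$. Consider the spinor of square-lattice theta functions
$$v_k(\mathbf r)=e^{\pi z^2-\pi|z|^2}\sum_{m\in\mathbb Z+k/2}e^{-2\pi m^2+4\pi imz},\qquad k=0,1.$$
Unit translations multiply $v$ by a phase, so $vv^\dagger$ has wavevectors in $\mathbb Z\mathbf G_0+\mathbb Z\mathbf G_2$. Poisson summation gives $v(R^2\mathbf r)=\mathsf Hv(\mathbf r)$, where $\mathsf H$ is the Hadamard matrix. It also gives
$$|v|^2=\vartheta(x)\vartheta(y),\qquad\vartheta(x)=\sum_{j\in\mathbb Z}e^{-\pi j^2+4\pi ijx}.$$
We use the classical values $\min\vartheta/\max\vartheta=2^{-1/4}$ and $\sum_jj^2e^{-\pi j^2}=\vartheta(0)/4\pi$.

Choose a unitary $\mathsf K$ with $\mathsf K^2=\mathsf H$, and set
$$v'(\mathbf r)=\mathsf K^{-1}v(R\mathbf r),\qquad t=\tfrac12(v\otimes v'+v'\otimes v)\in\mathbb C^3.$$
Thus $t$ is the spin-1 state whose two Majorana points form square skyrmion lattices at $45^\circ$. Under $\mathbf r\to R\mathbf r$ we have $v\to\mathsf Kv'$ and $v'\to\mathsf Kv$, so $t\to(\mathsf K\otimes\mathsf K)t$. Since $|t|^2=\frac12(|v|^2|v'|^2+|v^\dagger v'|^2)$,
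$$\min|t|^2\ge\tfrac14\max|t|^2.\tag{2}$$

Let $\chi=\bar t/|t|$ and $Q=1-\chi\chi^\dagger$, and write $\partial=\partial/\partial z$. As $t$ is an entire vector times $e^{-B|z|^2/4}$, we have $Q\,\partial\chi=0$. Direct differentiation shows that the Berry connection $\mathbf a=i\chi^\dagger\nabla\chi$ has curl
$$\mathcal B=B+\tfrac12\nabla^2\ln|t|^2=|Q\nabla\chi|^2=2|Q\bar\partial\chi|^2,\tag{3}$$
whose mean is $B$. Following the AC prescription of Ref. [8], we take
$$V=\Lambda Q-2\mathcal B.\tag{4}$$
This is an eightfold quasicrystal.

We need an upper bound on $\mathcal B$. The analogue of Eq. (3) for $v$ alone gives
$$\mathcal B_v\le4\pi+\max(\vartheta''/\vartheta)\le4\pi(1+2^{1/4}),$$
and likewise for $v'$. The parts of the derivatives of $v/|v|$ and $v'/|v'|$ orthogonal to these spinors contribute mutually orthogonal terms to the derivative of their tensor product. The symmetrised product has squared norm at least $1/2$. Hence $\mathcal B\le2(\mathcal B_v+\mathcal B_{v'})$, which gives
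$$2\mathcal B<9B.\tag{5}$$

### B. Bandwidth and gap

*Proof of Theorem 3.* Let $\boldsymbol\pi=-i\nabla-\mathbf a$ and $\mathcal D=\pi_x+i\pi_y$. Then $\mathcal D^\dagger\mathcal D=\boldsymbol\pi^2-\mathcal B$ and $\mathcal D\mathcal D^\dagger=\boldsymbol\pi^2+\mathcal B$. By Eq. (3), the state $\chi\phi$ has energy $\|\mathcal D\phi\|^2$.

We also have $\mathcal D=|t|^{-1}\mathcal D_0|t|$, where $\mathcal D_0$ is the same operator built from $\mathbf A_4$. So $\ker\mathcal D=|t|^{-1}\mathcal L_4$. The Landau gap is $2B$, and Eq. (2) gives, for $\phi\perp\ker\mathcal D$,
$$\|\mathcal D\phi\|^2\ge\frac{2B}{\max|t|^2}\,\mathrm{dist}(|t|\phi,\mathcal L_4)^2\ge\frac B2\|\phi\|^2.\tag{6}$$

Now write a general state as $\psi=\chi\phi+\xi$, with $\xi=Q\psi$. Its kinetic energy is $\|2\partial\psi\|^2$. The component of $-2i\partial\psi$ along $\chi$ is $\mathcal D^\dagger\phi+\beta$, where $\beta=2i(Q\bar\partial\chi)^\dagger\xi$ obeys $|\beta|^2\le2\mathcal B|\xi|^2$.

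We discard the other components and use $|p+q|^2\ge(1-\kappa)|p|^2-(\kappa^{-1}-1)|q|^2$, with $\kappa=9B/(\Lambda-B)$. Together with Eq. (5), this gives
$$\begin{aligned}\langle\psi,H\psi\rangle&\ge(1-\kappa)\|\mathcal D^\dagger\phi\|^2-\int2\mathcal B|\phi|^2+(\Lambda-9B/\kappa)\|\xi\|^2\\&\ge(1-\kappa)\|\mathcal D\phi\|^2-9\kappa B\|\phi\|^2+B\|\xi\|^2.\end{aligned}$$
Thus $H\ge-\delta_0$, where $\delta_0=9\kappa B$. The energy vanishes on $\mathcal K=\chi\ker\mathcal D$. By Eq. (6), it is at least $\Delta_0=\frac B2(1-19\kappa)$ for unit vectors in $\mathcal K^\perp$. This is positive when $\Lambda>172B$.

Let $0<E<\Delta_0$, and split $\psi=\psi_1+\psi_2$ along $\mathcal K\oplus\mathcal K^\perp$. The cross terms cancel in
$$\mathrm{Re}\langle\psi_2-\psi_1,(H-E)\psi\rangle\ge E\|\psi_1\|^2+(\Delta_0-E)\|\psi_2\|^2.$$
So $H-E$ is invertible, and there is no spectrum in $(0,\Delta_0)$.

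Let $P$ project onto energies in $[-\delta_0,0]$. For $\psi\in\mathcal K$ we have
$$0\ge-\delta_0\|P\psi\|^2+\Delta_0\|(1-P)\psi\|^2,$$
so $P$ is bounded below on $\mathcal K$. A non-zero vector of $\mathrm{Ran}\,P$ orthogonal to $P\mathcal K$ would lie in $\mathcal K^\perp$ and have positive energy, which is impossible. Hence $P:\mathcal K\to\mathrm{Ran}\,P$ is invertible. Lemma 1 with $J=\chi/|t|$ gives the labels $(1,4)$.

Finally, $\Delta E\ge\Delta_0$ and $\delta/\Delta E\le\delta_0/\Delta_0=162B/(\Lambda-172B)$. Inserting $B=2E_R/\pi$ gives the stated bounds. ∎

Theorem 2 is therefore sharp for $N=8$. Our bound on $\delta/\Delta E$ falls below $0.089$ by $\Lambda=1300E_R$. This is far deeper than the lattices of Ref. [5], but we have not optimised the constants.

## VI. Two-Level Construction

To prove Theorem 1(b,c), we first build the required band inside a Landau level. We then show that a two-level atom can imitate the magnetic field.

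Below, $c$ denotes positive constants, and $\|f\|_*$ is the supremum of the $L^2$ norms of $f$ over unit squares. For any smooth vector potential, with $H_{\mathbf A}=(-i\nabla-\mathbf A)^2$,
$$\|f\,(H_{\mathbf A}+1)^{-1}\|\le c\|f\|_*,\tag{7}$$
with $c$ independent of $\mathbf A$. This follows from the diamagnetic inequality $|(H_{\mathbf A}+1)^{-1}\psi|\le(1-\nabla^2)^{-1}|\psi|$ [16], together with the Sobolev embedding $W^{2,2}\subset L^\infty$ on each square.

### A. Theta functions

Let $\omega\in\Omega_N$ have $n=\omega(\hat{\mathbf x},\hat{\mathbf y})>0$. A *theta function of flux $n$* is a smooth function $\Theta\not\equiv0$ on $\mathbb E$ with three properties:

1. $\Theta(v+\gamma)=\mu(\gamma)e^{i\pi\omega(\gamma,v)}\Theta(v)$ for $\gamma\in\Gamma$, with $|\mu|=1$.
2. $\Theta(Rv)$ is a constant phase times $\Theta(v)$.
3. For each $\theta\in\mathbb E$, the function $t_\theta(\mathbf r)=e^{-i\pi\omega(\theta,\mathbf r)}\Theta(\theta+\mathbf r)$ is an entire function of $z$ times $e^{-\pi n|z|^2/2}$.

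We also call $t=t_0$ a theta function. Fluxes add under multiplication, and $t(k\mathbf r)$ has flux $k^2n$ for a positive integer $k$. Since $t$ is bounded, multiplication by $t$ maps $\mathcal L_{n'}$ into $\mathcal L_{n'+n}$. Appendix B proves the following.

**Lemma 3.**

*(i) There are $|\mathrm{Pf}\,\omega|\ge1$ linearly independent theta functions of flux $n$ with a common $\mu$.*

*(ii) The functions $|t|^2$ and $\mathbf j=\mathrm{Im}[\bar t(\nabla-i\mathbf A_n)t]$ are quasiperiodic.*

*(iii) The number of zeros of $t$ in a unit square is uniformly bounded. For each $\rho>0$, $|t|$ has a positive lower bound at distances at least $\rho$ from the zeros.*

It follows that multiplication by $t$ is bounded below on $\mathcal L_{n'}$. Indeed, by Eq. (7), the part of $\phi\in\mathcal L_{n'}$ within distance $\rho$ of the zeros has norm at most $c\rho\|\phi\|$. Taking $c\rho<1/2$ gives
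$$\|t\phi\|\ge c'\|\phi\|,\qquad c'>0.\tag{8}$$

### B. Flat subbands of a Landau level

**Proposition 1.** *Let $\mathcal C\ge0$, $0<n\in\mathcal F_N$ and $\varepsilon>0$. There exist $0<n_0\in\mathcal F_N$ and a real, $R$-invariant, finite Fourier sum $w$ with wavevectors in $\mathcal G$, such that the lowest band of $H_{n_0}+w$ has labels $(\mathcal C,n)$ and $\delta/\Delta E<\varepsilon$. For $\mathcal C>0$, its projector is within $\varepsilon$ of the projector onto a vortexable space.*

The idea is to embed several Landau levels in one. Related constructions appear in Hedenmalm's invariant subspaces of higher index and Rieffel's modules over noncommutative tori [17].

*Proof.* First let $\mathcal C\ge1$. By Lemma 2, we can write $n=n_1+\dots+n_{\mathcal C}$ with $0<n_a\in\mathcal F_N$. Choose theta functions $t^{(a)}$ of flux $2n-n_a$. Choose also linearly independent theta functions $S_1,\dots,S_{\mathcal C}$ of flux $\mathcal Cn$ with a common $\mu$. These exist because $|\mathrm{Pf}(\mathcal C\omega)|\ge\mathcal C$.

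For a large integer $k$, set $s^{(a)}(\mathbf r)=t^{(a)}(\mathbf r)S_a(k\mathbf r)$ and $n_0=2n+k^2\mathcal Cn$. Define
$$X:\bigoplus_a\mathcal L_{n_a}\to\mathcal L_{n_0},\qquad X\phi=\sum_as^{(a)}\phi_a.$$

We claim that $X$ is bounded below. With $\psi_a=t^{(a)}\phi_a\in\mathcal L_{2n}$,
$$\|X\phi\|^2=\sum_{a,b}\int(\bar S_aS_b)(k\mathbf r)\,\bar\psi_a\psi_b\,d^2r.$$
The functions $\bar S_aS_b$ are quasiperiodic. Their means form a Gram matrix on $\mathbb T$, which is positive definite.

Since $\psi_a$ and $\psi_b$ lie in the same Landau level, $\|\nabla(\bar\psi_a\psi_b)\|_{L^1}\le c\|\psi_a\|\|\psi_b\|$. One integration by parts shows that each non-constant harmonic of $\bar S_aS_b$ contributes $O(1/k)\|\psi_a\|\|\psi_b\|$. Approximating $\bar S_aS_b$ uniformly by finite sums, we obtain $\|X\phi\|^2\ge c\sum_a\|\psi_a\|^2$ for large $k$. Equation (8) then proves the claim.

Let $p$ project onto $\mathrm{Ran}\,X$. This space is rotation invariant. It is vortexable because $X$ commutes with multiplication by $z$, and polynomials times the Gaussian are dense in each $\mathcal L_{n_a}$.

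Appendix C shows that, for any $\varepsilon'>0$, there is a real, $R$-invariant, finite Fourier sum $w_0$ with
$$\|P_{n_0}w_0P_{n_0}+p\|<\varepsilon'.\tag{9}$$
Take $w=\kappa w_0$ with $\kappa$ small. Mixing with higher Landau levels shifts energies by $O(\kappa^2)$ and changes the projector of the whole level by $O(\kappa)$. The lowest band of $H_{n_0}+w$ therefore has
$$\delta\le2\varepsilon'\kappa+O(\kappa^2),\qquad\Delta E\ge(1-2\varepsilon')\kappa-O(\kappa^2).$$
Its projector is within $O(\varepsilon')+O(\kappa)$ of $p$. We choose $\varepsilon'$ small, and then $\kappa$. Lemma 1, with $Q=\bigoplus_aP_{n_a}$ and $J=(s^{(1)},\dots,s^{(\mathcal C)})$, gives the labels $(\mathcal C,n)$.

For $\mathcal C=0$, take $n_0=2n$, and let $X:\mathcal L_n\to\mathcal L_{2n}$ be multiplication by a theta function of flux $n$. Use $P_{n_0}-p$ in place of $p$ in Eq. (9). The lowest Landau level, with labels $(1,2n)$, splits into two bands. The upper has labels $(1,n)$ by Lemma 1, so the lower has labels $(0,n)$. ∎

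### C. Removing the magnetic field

Say that a family $H^{(j)}$, uniformly bounded below, *converges* to $H$ if
$$\|(H^{(j)}+c)^{-1}-J_j(H+c)^{-1}J_j^\dagger\|\to0$$
for some large $c$ and some unit-vector fields $J_j(\mathbf r)$.

The spectra of the resolvents then converge. If $H$ has an isolated lowest band with projector $P$, so does $H^{(j)}$ for large $j$. The width and gap converge, and $\|P_j-J_jPJ_j^\dagger\|\to0$. By Lemma 1, the labels eventually agree. Multiplication by $J_j$ also preserves vortexability.

We approximate $H_{n_0}+w$ in four steps, fixing each parameter before choosing the next.

**Step 1: cancelling the mean flux.** We use the invisible flux tubes of periodic dark-state lattices [9,10], placing them at the zeros of a theta function $t$ of flux $n_0$. Set
$$\mathbf A=-h_\nu(|t|^2)\,\mathbf j,$$
where $h_\nu$ is smooth and $h_\nu(s)=1/s$ for $s\ge\nu^2$. This field is quasiperiodic and obeys $\mathbf A(R\mathbf r)=R\mathbf A(\mathbf r)$.

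Where $|t|\ge\nu$, we have $\mathbf A=\mathbf A_{n_0}-\nabla\arg t$. In that region, with $g=\bar t/|t|$,
$$(-i\nabla-\mathbf A)\,g=g\,(-i\nabla-\mathbf A_{n_0}).\tag{10}$$

To control the cores we use a logarithmic cutoff, as in Ref. [18]. Let $\eta$ vanish within distance $\rho^2$ of the zeros and equal one beyond distance $\rho$. In between, let it be linear in the logarithm of the distance. By Lemma 3(iii),
$$\|\nabla\eta\|_*^2\le c/|\ln\rho|,\qquad\|1-\eta\|_*\le c\rho,$$
and Eq. (10) holds on the support of $\eta$ once $\nu$ is small enough.

Let $\psi=(H_{\mathbf A}+1)^{-1}f$ and $\phi=(H_{n_0}+1)^{-1}f'$. Using Eq. (10) in the two quadratic forms gives
$$\langle\psi,\eta gf'\rangle-\langle f,\eta g\phi\rangle=\langle-i\nabla\eta\,\bar g\psi,(-i\nabla-\mathbf A_{n_0})\phi\rangle-\langle(-i\nabla-\mathbf A)\psi,-i\nabla\eta\,g\phi\rangle.$$
By Eq. (7), the right side is at most $c\|\nabla\eta\|_*\|f\|\|f'\|$ in modulus. Replacing $\eta$ by one on the left costs at most $c\|1-\eta\|_*\|f\|\|f'\|$.

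Hence $H_{\mathbf A}$ converges to $H_{n_0}$ as $\nu\to0$, with $J=g$. The same holds after adding to both the bounded potential $w$, which commutes with $g$.

**Step 2: encoding $\mathbf A$ in a spinor.** We use rapid, small-amplitude spirals, in the spirit of Nash [19]. Let $\mathbf e_l=\mathbf G_l/|\mathbf G_l|$ for $l=0,\dots,N-1$, and let $K$ be a large integer multiple of $2\pi/\lambda$. Define
$$\alpha_l=\Big(c_0+\frac2N\mathbf A\cdot\mathbf e_l\Big)^{1/2},\qquad u=K^{-1/2}\sum_l\alpha_le^{-iK\mathbf e_l\cdot\mathbf r},\qquad\chi=\begin{pmatrix}\sqrt{1-|u|^2}\\u\end{pmatrix},$$
with $c_0>\sup|\mathbf A|$. Then $\sum_l\alpha_l^2\mathbf e_l=\mathbf A$, and $\chi$ is quasiperiodic and $R$-invariant.

Its Berry connection is $\mathbf a=-\mathrm{Im}(\bar u\nabla u)=\mathbf A+\mathbf b$, where
$$\mathbf b=\sum_{l<m}\alpha_l\alpha_m(\mathbf e_l+\mathbf e_m)\cos\zeta_{lm}-\frac1K\sum_{l\ne m}\alpha_l\nabla\alpha_m\sin\zeta_{lm},\qquad\zeta_{lm}=K(\mathbf e_l-\mathbf e_m)\cdot\mathbf r.$$
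Because $(\mathbf e_l+\mathbf e_m)\cdot(\mathbf e_l-\mathbf e_m)=0$, both $\mathbf b$ and $\nabla\cdot\mathbf b$ are bounded uniformly in $K$. Consider
$$H'=H_{\mathbf a}-|\mathbf b|^2+w=H_{\mathbf A}+w-\mathbf b\cdot(-i\nabla-\mathbf A)-(-i\nabla-\mathbf A)\cdot\mathbf b.$$
Its coefficients are uniformly bounded. So $H'$ is uniformly bounded below, and $(H'+c)^{-1}$ maps $L^2$ to $W^{2,2}$ with a bound independent of $K$.

Every term of $\mathbf b$ oscillates with a wavevector of order $K$. Integrating by parts once,
$$|\langle\psi,(H'-H_{\mathbf A}-w)\phi\rangle|\le\frac cK\|\psi\|_{W^{2,2}}\|\phi\|_{W^{2,2}}.$$
By the resolvent identity, $H'$ converges to $H_{\mathbf A}+w$ as $K\to\infty$.

**Step 3: the adiabatic limit.** Take
$$V=\Lambda(1-\chi\chi^\dagger)+w-|\mathbf b|^2-|(1-\chi\chi^\dagger)\nabla\chi|^2.$$
This is a two-level $N$-fold quasicrystal, with $S=1$. Write $\psi=\chi\phi+\chi_\perp\phi'$, where $\chi_\perp=(-\bar u,\sqrt{1-|u|^2})^{\mathrm T}$.

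The $\phi$ block of $-\nabla^2+V$ is exactly $H'$, and the $\phi'$ block is at least $\Lambda-c$. The off-diagonal block is a first-order operator with bounded coefficients, so its matrix elements are at most $c\|\phi\|_{W^{1,2}}\|\phi'\|$. Relative to the diagonal quadratic form, shifted by a large constant, it is therefore $O(\Lambda^{-1/2})$. Thus $-\nabla^2+V$ converges to $H'$ as $\Lambda\to\infty$, with $J=\chi$.

**Step 4: finitely many harmonics.** Truncate the Fourier series of $V$ on $\mathbb T$, take the Hermitian part, and average over the powers of $R$. The change in $V$ can be made arbitrarily small in the supremum norm.

Applying these steps to Proposition 1 proves Theorem 1(b,c) for $\mathcal C\ge0$. Replacing $V$ by its complex conjugate reverses $\mathcal C$, exchanges $z$ and $\bar z$, and preserves $n$ and the spectrum. This covers $\mathcal C<0$. ∎

The texture of Step 2 has zero mean flux, as Theorem 2 requires. The flux that cancels the uniform field is confined to tubes which low-energy atoms do not detect.

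## VII. Summary and Outlook

The labels of isolated bands in $N$-fold optical quasicrystals are exactly the pairs $(\mathcal C,n)$ with $\mathcal C\in\mathbb Z$ and $0<n\in\mathcal F_N$. Two internal states and finitely many harmonics suffice for all of them, with any prescribed flatness. In particular, the pair $(1,4(\sqrt2-1)/\lambda^2)$ of Ref. [5] occurs for a true, arbitrarily flat band of an eightfold two-level quasicrystal. With a third state, an explicit model has a proved Chern gap at finite depth.

Our theorems do not establish the gap of the particular shallow potential studied in Ref. [5], for which the evidence remains approximate and numerical. It is also open how few beams suffice for a given flatness. Finally, nearly flat and nearly vortexable bands are natural hosts for fractional quantum Hall states with quasicrystalline density. We have not addressed the many-body gap of such states.

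## Appendix A: Comparison of Labels

We prove Lemma 1 by standard index and trace arguments [12]. Let $1_q$ restrict to the unit square centred at $q\in\mathbb Z^2$. For a band projector, the Combes–Thomas estimate makes $\|1_qP1_{q'}\|$ decay exponentially in $|q-q'|$. The Hilbert–Schmidt norm of $1_qP$ is also uniformly bounded [16].

These facts give exponential decay of $1_qP1_{q'}$ in Hilbert–Schmidt norm. Using $P=P^2$ then gives exponential decay in trace norm. There are three consequences:

- $1_LP$ is trace class.
- $[1_L,P]$ has trace norm $O(L)$, by summing over pairs of squares on opposite sides of the boundary.
- $[P,U]$ is compact, since $|U(\mathbf r)-U(\mathbf r')|\le2|\mathbf r-\mathbf r'|/|\mathbf r|$.

The same statements hold for $Q$.

Put $Y=PJQ$, with inverse $Z=QZP$. Since $J$ commutes with $U$, the operator $Y(QUQ)-(PUP)Y$ is compact. The two Fredholm indices are therefore equal. Since $J$ also commutes with $1_L$, the commutator $[1_L,Y]$ has trace norm $O(L)$. Hence
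$$\mathrm{Tr}(1_LP)-\mathrm{Tr}(1_LQ)=\mathrm{Tr}(Z[1_L,Y])=O(L),$$
and the densities agree. ∎

## Appendix B: Symmetric Theta Functions

We prove Lemma 3.

(i) On each invariant plane of Lemma 2, let $I$ be the quarter turn that commutes with $R$ and has $\omega(v,Iv)>0$. This makes $\mathbb E$ a complex vector space, with the usual complex structure on the physical plane. The form $h(v,v')=\omega(v,Iv')-i\omega(v,v')$ is Hermitian, positive and $R$-invariant.

We use the classical theory of complex tori [20]. There exist phases $\mu(\gamma)$, called semicharacters, with $\mu(\gamma+\gamma')=\mu(\gamma)\mu(\gamma')e^{i\pi\omega(\gamma,\gamma')}$. For each of them, the entire functions obeying
$$F(v+\gamma)=\mu(\gamma)e^{\pi h(v,\gamma)+\pi h(\gamma,\gamma)/2}F(v)$$
form a space of dimension $|\mathrm{Pf}\,\omega|$.

We can choose $\mu$ to be $R$-invariant. Starting from any $\mu_0$, the ratio $\mu_0(\gamma)/\mu_0(R\gamma)$ is a character of $\Gamma$. Since $R-1$ is injective, this ratio equals $\sigma((R-1)\gamma)$ for a character $\sigma$ of $(R-1)\Gamma$. Extend $\sigma$ to $\Gamma$ and set $\mu=\mu_0\sigma$.

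Then $R$ acts on the space of functions $F$ with finite order, so there is a basis of eigenvectors. For each, $\Theta=Fe^{-\pi h(v,v)/2}$ has properties 1 and 2. Property 3 holds because $t_\theta(\mathbf r)$ is a constant times $F(\theta+\mathbf r)e^{-\pi h(\mathbf r,\theta)}e^{-\pi n|z|^2/2}$.

(ii) By property 1, $t_{\theta+\gamma}$ is a constant phase times $t_\theta$. Thus $|t_\theta(0)|^2$ and $\mathrm{Im}[\bar t_\theta(0)\nabla t_\theta(0)]$ are smooth functions on $\mathbb T$. At $\theta=\mathbf r$ they equal $|t(\mathbf r)|^2$ and $\mathbf j(\mathbf r)$.

(iii) No $t_\theta$ vanishes identically, since $|\Theta|$ would then vanish on a dense subset of $\mathbb T$. Note that $|t(\mathbf r_j+\mathbf r)|=|t_{\mathbf r_j}(\mathbf r)|$. By compactness of $\mathbb T$, every sequence $t_{\mathbf r_j}$ has a subsequence converging locally uniformly, up to phases, to some $t_\theta$.

By Hurwitz's theorem, the number of zeros near $\mathbf r_j$ stays bounded along this subsequence. If $t(\mathbf r_j)\to0$, then $t_\theta(0)=0$, and the same theorem gives zeros of $t$ at distances from $\mathbf r_j$ tending to zero. Both claims follow by contradiction. ∎

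## Appendix C: Synthesis of the Subband Potential

We prove Eq. (9). The operators $\tau_{\mathbf G}=P_{n_0}e^{i\mathbf G\cdot\mathbf r}P_{n_0}$, for $\mathbf G\in\mathcal G$, are non-zero multiples of unitary guiding-centre translations on $\mathcal L_{n_0}$. Their closed linear span is therefore a $C^*$-algebra $\mathcal A$. It suffices to show that $p\in\mathcal A$. We can then approximate $-p$ by a finite sum, take the Hermitian part, and average over rotations.

Let $s$ be a theta function of flux $n_0-n'$, where $n'>0$, and set $Y_\theta=s_\theta P_{n'}\bar s_\theta$. This operator acts within $\mathcal L_{n_0}$ and is $\Gamma$-periodic in $\theta$. For the magnetic translations $T_{\mathbf d}\psi(\mathbf r)=e^{-i\pi n_0\,\mathbf d\times\mathbf r}\psi(\mathbf r+\mathbf d)$, we have
$$Y_{\theta+\mathbf d}=T_{\mathbf d}Y_\theta T_{\mathbf d}^\dagger.$$

Hence the kernel $Y_\theta(\mathbf r,\mathbf r')$ equals $Y_{\theta+\mathbf r'}(\mathbf r-\mathbf r',0)$ times a phase independent of $\theta$. The function $Y_\theta(\mathbf r,0)$ is continuous on $\mathbb T\times\mathbb R^2$ and bounded by a fixed Gaussian. The Schur test shows that $\theta\mapsto Y_\theta$ is norm continuous.

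Its Fourier coefficients $\hat Y_{\mathbf G}=\int_{\mathbb T}e^{-i\theta(\mathbf G)}Y_\theta\,d\theta$ obey
$$T_{\mathbf d}\hat Y_{\mathbf G}T_{\mathbf d}^\dagger=e^{i\mathbf G\cdot\mathbf d}\hat Y_{\mathbf G},$$
and so does $\tau_{\mathbf G}$. Magnetic translations act irreducibly on $\mathcal L_{n_0}$, so $\hat Y_{\mathbf G}$ is a multiple of $\tau_{\mathbf G}$. Fejér's theorem gives $Y_0\in\mathcal A$.

Finally, $XX^\dagger=\sum_as^{(a)}P_{n_a}\bar s^{(a)}$ is a sum of such operators. Since $X$ is bounded below, the non-zero spectrum of $XX^\dagger$ is separated from zero. Thus $p$ is a continuous function of $XX^\dagger$ and lies in $\mathcal A$. So does $P_{n_0}-p$, as needed for $\mathcal C=0$. ∎
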